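\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{threshold}}
\newtheorem*{introB}{Theorem \ref{cover}}
\newtheorem*{introC}{Theorem \ref{ci}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
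\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hit}{ht}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Hom and Ext: how much vanishing is needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N\neq0$ be finitely generated modules over a commutative Noetherian local ring $R$, with $\Hom_R(M,N)\cong N^r$. Under conditions on depth and associated primes, Dao, Eghbali and Lyle showed that $M$ is free once $\Ext_R^{1\le i\le s}(M,N)=0$ for a suitable $s$. We remove these conditions and find the least such $s$ for every $N$: it is $\depth N$ or $\depth N+1$. For torsion-free modules over a normal domain, $s=\depth N-1$ is enough. Over a complete intersection of any dimension, $s=1$ is enough when $M$ is reflexive and $N$ has full support. These bounds are sharp. We also determine which $M$ can occur when no vanishing is assumed.
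\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and let $M$ and $N\ne0$ be finitely generated $R$-modules. If $M$ is free of rank $r$, then $\Hom_R(M,N)\cong N^r$ and all the higher $\Ext$ modules vanish. This paper is about the converse, and about how little vanishing it requires.

Freeness criteria that combine a condition on $\Hom$ with the vanishing of finitely many $\Ext$ modules have been found by Goto and Takahashi \cite{GT}, Kimura, Otake and Takahashi \cite{KOT}, Ghosh and Takahashi \cite{GhT}, and Dey and Ghosh \cite{DG}, among others. Closest to us is the main technical theorem of Dao, Eghbali and Lyle \cite[Theorem 4.7]{DEL}. Put $t=\depth N$ and $I=\Ann N$. They assume that
\[
\Hom_R(M,N)\cong N^r,\qquad \depth M\ge t,\qquad \Ass N=\Min N,
\]
and that $\Ext_R^{1\le i\le s}(M,N)=0$ for some $s\ge t$. They conclude that $M/IM$ is free over $R/I$. They also show that $M$ is free if $N$ is faithful, or if $\Ass R\subseteq\Ass N$ and $s>0$.

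Here are our results. Section \ref{tools} introduces two ways of measuring the size of $\Hom_R(M,N)$. The first of them also gives a more general form of the other main theorem of \cite{DEL}, on free summands (Theorem \ref{summand}). In Section \ref{howmany} we remove the side conditions above and determine the optimal $s$. Regarding $I$ as an $R$-module, set
\[
g(N)=\sup\{\grade(\q,N)\mid \q\in\Ass_R(I)\}.
\]
Thus $g(N)\le t$ always, $g(N)\le0$ if $\Ass R\subseteq\Ass N$, and $g(N)=-\infty$ if $N$ is faithful.

\begin{introA}
Let $N\ne0$, $t=\depth N$ and $I=\Ann N$.
\begin{enumerate}
\item If $\Hom_R(M,N)\cong N^r$ and $\Ext_R^{1\le i\le t}(M,N)=0$, then $M/IM\cong(R/I)^r$.
\item Let $s\ge0$. The implication
\[
\Hom_R(M,N)\cong N^r\ \text{ and }\ \Ext_R^{1\le i\le s}(M,N)=0\quad\Longrightarrow\quad M\cong R^r
\]
holds for all $M$ and $r$ if and only if $s\ge\max\{t,g(N)+1\}$. In particular it always holds for $s=t+1$.
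\end{enumerate}
\end{introA}

With $s=t+1$, the module $M$ is free as soon as $\Hom_R(M,N)$ is a summand of some $N^a$ (Theorem \ref{addN}). The obstruction to taking $s<t$ is the module $R\oplus k$, so one can hope for more when $M$ has no torsion. We show that $s=t-1$ suffices for torsion-free modules over a normal domain. It also suffices over a Cohen--Macaulay ring of dimension at least two, when $N$ is maximal Cohen--Macaulay with full support and $\depth M>0$ (Corollary \ref{tminus}). This bound cannot be lowered, even for Gorenstein isolated singularities.

In Section \ref{none} we drop the vanishing altogether. Section 4 of \cite{DEL} asks when $\Hom_R(M,N)\cong N^r$, and the next theorem answers this in terms of $M$.

\begin{introB}
Let $R$ be complete and $\p\in\Spec R$. The following are equivalent.
\begin{enumerate}
\item $\Hom_R(M,N)\cong N^r$ for some $N$ with $\p\in\Ass N$.
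\item There is a normal domain $S$, module-finite over its subring $R/\p$, such that $\Hom_R(M,S)\cong S^r$ as $S$-modules.
\end{enumerate}
\end{introB}

In Section \ref{one} we deduce that over complete intersections the number of $\Ext$ modules needed does not grow with the depth.

\begin{introC}
Let $R$ be a local complete intersection. Suppose that $\Supp N=\Spec R$ and $\Hom_R(M,N)\cong N^r$. If $\Ext^1_R(M,N)=0$, or if $R$ is regular in codimension two, then $M^*\cong R^r$. In particular $M$ is free if it is reflexive.
\end{introC}

Sections \ref{tools} and \ref{howmany} are elementary. Section \ref{none} uses invariant theory, and Section \ref{one} uses perfectoid rings, following a strategy of \v Cesnavi\v cius and Scholze \cite{CS}.

\section{Two measures of size}\label{tools}

Modules are finitely generated, apart from certain algebras and their ideals in Sections \ref{none} and \ref{one}. The letter $r$ denotes a positive integer. We write $\mu(M)$ for the minimal number of generators of $M$, and $M^*$ for $\Hom_R(M,R)$. The notation $X\mid Y$ means that $X$ is a direct summand of $Y$, and $\add N$ consists of the summands of the modules $N^a$.

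Let $m_1,\dots,m_n$ minimally generate $M\neq0$. Evaluation at these elements is an injection
\[
\iota\colon\Hom_R(M,N)\longrightarrow N^n.
\]
Its image is the kernel of the map given by a minimal presentation matrix of $M$. Let $J$ be the ideal generated by the entries of that matrix. Then $\iota$ is bijective if and only if $JN=0$.

Fix an integer $t\ge0$, and put $V(X)=\Ext^t_R(k,X)$. Our first measure is $\upsilon(X)=\dim_kV(X)$. The following is a functorial form of a lemma of Goto and Takahashi \cite[Lemma 2.1]{GT}; see also \cite[Lemma 3.1, Proposition 3.4]{DG}.

\begin{lem}\label{socle}
Suppose $\depth N\ge t$. If $\Ext_R^{1\le i\le t-1}(M,N)=0$, then $V(\iota)$ is injective. If $\Ext_R^{1\le i\le t}(M,N)=0$, then $V(\iota)$ is bijective.
\end{lem}

\begin{proof}
Choose an $N$-regular sequence $\underline x=x_1,\dots,x_t$, and put $N_j=N/(x_1,\dots,x_j)N$ and $H=\Hom_R(M,N)$. Apply $\Hom_R(M,-)$ successively to the sequences $0\to N_j\to N_j\to N_{j+1}\to0$. This shows that $\underline x$ is regular on $H$ and that $H/\underline xH\to\Hom_R(M,N_t)$ is injective. Under the second hypothesis this map is bijective.

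Whenever $\underline x$ is regular on $X$, there is a natural isomorphism $V(X)\cong\Soc(X/\underline xX)$. Finally, the socle of $\Hom_R(M,N_t)$ is $\Hom_R(M/\m M,\Soc N_t)$, which evaluation identifies with $(\Soc N_t)^n$.
\end{proof}

\begin{lem}\label{split}
Suppose $\End_R(X)$ is local and $V(X)\neq0$. Let $f\colon X^a\to X^b$ be such that $V(f)$ is injective. Then some $a$ of the $b$ components of $f$ form an automorphism of $X^a$.
\end{lem}

\begin{proof}
Let $D$ be the residue division ring of $\End_R(X)$. The $\End_R(X)$-module $V(X)$ has finite length, so it contains a copy of $D$. The map $V(f)$ restricts to an injection $D^a\to D^b$, given by the reduction of the matrix of $f$. This reduction therefore has an invertible $a\times a$ submatrix. Invertibility lifts from $D$ to $\End_R(X)$.
\end{proof}

\begin{theorem}\label{summand}
Let $X$ have depth $t$ and a local endomorphism ring. Suppose that $\depth N\ge t$ and $\Ext_R^{1\le i\le t-1}(M,N)=0$. Suppose also that there are maps $X\to\Hom_R(M,N)^a$ and $N\to X^b$ which are injective on $V$. Then $X\mid N$, and some $R$-linear map $M\to\End_R(X)$ has the identity in its image.
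\end{theorem}

\begin{proof}
By Lemma \ref{socle}, the composite $X\to\Hom_R(M,N)^a\to N^{an}\to X^{anb}$ is injective on $V$. By Lemma \ref{split}, one of its components is an automorphism $\gamma$. Write $\gamma=w\circ\mathrm{ev}_{m_j}\circ u$, with $u\colon X\to\Hom_R(M,N)$ and $w\colon N\to X$. Then $w$ splits, and $m\mapsto\gamma^{-1}\circ w\circ\mathrm{ev}_m\circ u$ is the required map.
\end{proof}

\begin{remark}
Take $X=R$ and $t=\depth R$. The conclusion is then that both $M$ and $N$ have a nonzero free summand. An injection whose cokernel has depth at least $t$ is injective on $V$. So we recover \cite[Theorem 3.6]{DEL} without its assumption on $\depth M$. For the case where $\Hom_R(M,N)$ has finite projective dimension, see \cite{DG}.
\end{remark}

The second measure is what allows embedded primes. Put $\overline X=X/(0:_XJ)$, and let $\lambda(X)\in\mathbb Q[z]$ be the Hilbert--Samuel polynomial of $\overline X$. We order polynomials by their values at large integers. Then $\lambda$ is nonnegative and additive on direct sums.

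\begin{lem}\label{hilbert}
If $JX\ne0$, then $\lambda(\Hom_R(M,X))<\mu(M)\lambda(X)$.
\end{lem}

\begin{proof}
Regard $H=\Hom_R(M,X)$ as a submodule of $X^n$. It contains $(0:_XJ)^n$, so $(0:_HJ)=(0:_XJ)^n$. This gives an exact sequence
\[
0\to\overline H\to\overline X^{\,n}\to X^n/H\to0 .
\]
For a prime $\p$, each of the conditions $(X^n/H)_\p=0$ and $\overline X_\p=0$ is equivalent to $JX_\p=0$. Hence $X^n/H$ is nonzero of dimension $\delta=\dim\overline X$. By additivity of multiplicities, the coefficient of $z^\delta$ in $\lambda(H)$ is strictly smaller than that in $n\lambda(X)$.
\end{proof}

\section{How many $\Ext$ modules must vanish?}\label{howmany}

We keep the notation of Section \ref{tools}, now with $t=\depth N$.

\begin{theorem}\label{threshold}
Let $N\ne0$, $t=\depth N$ and $I=\Ann N$.
\begin{enumerate}
\item If $\Hom_R(M,N)\cong N^r$ and $\Ext_R^{1\le i\le t}(M,N)=0$, then $M/IM\cong(R/I)^r$.
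\item Let $s\ge0$. The implication
\[
\Hom_R(M,N)\cong N^r\ \text{ and }\ \Ext_R^{1\le i\le s}(M,N)=0\quad\Longrightarrow\quad M\cong R^r
\]
holds for all $M$ and $r$ if and only if $s\ge\max\{t,g(N)+1\}$. In particular it always holds for $s=t+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma \ref{socle} gives $r\upsilon(N)=\mu(M)\upsilon(N)$, so $\mu(M)=r$. Since $\lambda(\Hom_R(M,N))=r\lambda(N)$, Lemma \ref{hilbert} gives $J\subseteq I$. Thus $M/IM\cong(R/I)^r$.

(2) Suppose that $s\ge\max\{t,g(N)+1\}$ and that $M$ satisfies the hypotheses. By (1) there is an exact sequence $0\to K\to R^r\to M\to0$ with $K\subseteq IR^r$. Every map $R^r\to N$ vanishes on $K$, so
\begin{equation}\label{shift}
\Ext_R^i(K,N)\cong\Ext_R^{i+1}(M,N)\qquad\text{for all }i\ge0 .
\end{equation}
Assume $K\ne0$, and choose $\q\in\Ass K\subseteq\Ass_R(I)$. The least $i$ with $\Ext_R^i(K,N)\ne0$ is
\[
\grade(\Ann K,N)\le\grade(\q,N)\le g(N)\le s-1 .
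\]
This contradicts \eqref{shift}. Hence $M\cong R^r$.

Conversely, if $s<t$, then $M=R\oplus k$ violates the implication with $r=1$. If $s\le g(N)$, choose $a\in I$ whose annihilator is a prime $\q$ with $\grade(\q,N)=g(N)$. The module $M=R/(a)$ is not free, and $\Hom_R(M,N)\cong N$. By \eqref{shift} with $K=(a)\cong R/\q$, we have $\Ext_R^{1\le i\le s}(M,N)=0$.
\end{proof}

\begin{example}\label{cross}
For $t\ge1$ let
\[
R=k[[x_1,y_1,\dots,x_t,y_t]]/(x_1y_1,\dots,x_ty_t),\qquad N=R/(x_1,\dots,x_t).
\]
Then $\depth N=t$. The annihilator of $a=x_1\cdots x_t$ is $(y_1,\dots,y_t)$, so $g(N)=t$. The module $M=R/(a)$ has $\Hom_R(M,N)\cong N$ and $\Ext_R^{1\le i\le t}(M,N)=0$, and neither $M$ nor $M^*$ is free. So for every $t\geq 1$ the bound $t+1$ is attained over a reduced complete intersection. The case $t=1$ is \cite[Example 4.9]{DEL}.
\end{example}

With $t+1$ vanishing $\Ext$ modules, the condition on $\Hom$ can be relaxed.

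\begin{theorem}\label{addN}
Let $N\ne0$ and $t=\depth N$. If $\Hom_R(M,N)\in\add N$ and $\Ext_R^{1\le i\le t+1}(M,N)=0$, then $M$ is free.
\end{theorem}

\begin{proof}
We may assume that $M\ne0$ and that $R$ is complete, so the Krull--Schmidt theorem applies. Among the indecomposable summands $X$ of $N$ with $\upsilon(X)>0$, choose one for which $c=\lambda(X)/\upsilon(X)$ is least. Then $\lambda(Y)\ge c\,\upsilon(Y)$ for every $Y\in\add N$.

Take $Y=\Hom_R(M,X)$. Lemma \ref{socle} gives $\upsilon(Y)=\mu(M)\upsilon(X)$, so $\lambda(Y)\ge\mu(M)\lambda(X)$. By Lemma \ref{hilbert} we get $JX=0$, that is, $\Hom_R(M,X)\cong X^{\mu(M)}$. As $\depth X=t$, Theorem \ref{threshold} shows that $M$ is free.
\end{proof}

Next we assume only $t-1$ vanishing $\Ext$ modules. Now $\mu(M)$ can exceed $r$. Nevertheless, on the summands of $N$ of least depth, an isomorphism can still be obtained by evaluating at $r$ elements of $M$.

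\begin{theorem}\label{induced}
Let $R$ be Henselian with infinite residue field, and let $N\neq0$ have depth $t$. Write $N=N'\oplus N''$, where every indecomposable summand of $N'$ has depth $t$ and $\depth N''>t$. Suppose that $\Hom_R(M,N)\cong N^r$ and $\Ext_R^{1\le i\le t-1}(M,N)=0$. Then there is a map $\varphi\colon R^r\to M$ such that $\Hom_R(\varphi,N')$ is bijective.
\end{theorem}

\begin{proof}
We first show that $\Hom_R(M,X)\cong X^r$ for every indecomposable summand $X$ of $N'$. Decompose $N$ into indecomposables. Choose $0\ne v\in V(N)$ killed by the Jacobson radical of $\End_R(N)$. Let $X$ be a summand such that the component $w\in V(X)$ of $v$ is nonzero.

Let $Y$ be any of the summands. A non-isomorphism $X\to Y$ defines an element of the radical, so it kills $w$. If $X\mid\Hom_R(M,Y)$, then $X\to\Hom_R(M,Y)\to Y^n$ is injective on $V$ by Lemma \ref{socle}, and hence $Y\cong X$. Write $N=X^a\oplus N_1$ with $X\nmid N_1$. We have shown that $X\nmid\Hom_R(M,N_1)$. The Krull--Schmidt theorem now gives $\Hom_R(M,X)\cong X^r\oplus Z$ for some $Z$.

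Suppose $\p\in\Ass Z$. Then $\p\in\Ass X\subseteq\Ass N$. Let $b(Y)$ be the dimension of the socle of $Y_\p$. For every module $Y$ we have $b(\Hom_R(M,Y))=\mu(M_\p)b(Y)$. Taking $Y=N$ gives $\mu(M_\p)=r$. Taking $Y=X$ then gives $b(Z)=0$, a contradiction. So $Z=0$. By cancellation $\Hom_R(M,N_1)\cong N_1^r$, and we repeat the argument with $N_1$ until no summand of depth $t$ is left.

An $n\times r$ matrix $c$ over $R$ defines a map $\varphi_c\colon R^r\to R^n\to M$. For each indecomposable $X\mid N'$, it induces an endomorphism $X^r\cong\Hom_R(M,X)\to X^r$. By Lemma \ref{split}, this is an automorphism exactly when its determinant on $V(X)^r$ is nonzero. That determinant is a polynomial in the residues of the entries of $c$. It is not the zero polynomial, by Lemmas \ref{socle} and \ref{split} applied to $X^r\cong\Hom_R(M,X)\to X^n$. Since $k$ is infinite, one matrix $c$ works for all $X$.
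\end{proof}

\begin{cor}\label{tminus}
Let $N\ne0$ have depth $t$. Suppose that $\Hom_R(M,N)\cong N^r$ and $\Ext_R^{1\le i\le t-1}(M,N)=0$.
\begin{enumerate}
\item If $R$ is a normal domain and $M,N$ are torsion-free, then $M\cong R^r$.
\item If $\depth R\ge2$, $N$ is Cohen--Macaulay and $\Ass R\subseteq\Ass N$, then $M\cong R^r\oplus C$ with $C$ of finite length.
\end{enumerate}
\end{cor}

\begin{proof}
The hypotheses ascend to the strict Henselization. The conclusions descend, since the second one says that $M/H^0_\m(M)\cong R^r$. So we may take $\varphi$ and $N'\neq0$ as in Theorem \ref{induced}. Let $K$, $L$ and $C$ be the kernel, image and cokernel of $\varphi$. Note that $\Hom_R(C,N')=0$.

(1) Here $C$ is torsion and $M$ has rank $r$. So $\varphi$ gives inclusions $R^r\subseteq M\subseteq F^r$, where $F$ is the fraction field of $R$. For $y\in N'$, the map $R^r\to N'$ given by $z\mapsto z_iy$ extends to $M$, necessarily by the same formula. Thus $z_iN'\subseteq N'$ for all $z\in M$. Normality gives $z_i\in R$, so $M=R^r$.

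(2) Here $N'=N$, $\Supp N=\Spec R$ and $t=\dim R\ge2$. The composite $\Hom_R(M,N)\to\Hom_R(L,N)\hookrightarrow N^r$ is bijective, so both maps are. Together with $\Ext_R^1(M,N)=0$, this yields
\[
\Ext_R^1(C,N)=0,\qquad \Hom_R(K,N)\cong\Ext^1_R(L,N)\hookrightarrow\Ext_R^2(C,N).
\]
For $\p\in\Ass N$ we have $C_\p=0$, and hence $K_\p=0$. Since $\Ass K\subseteq\Ass R\subseteq\Ass N$, we get $K=0$.

The sequence $0\to R^r\to M\to C\to0$ now gives $\Ext_R^i(C,N)=0$ for $i<t$. So $\depth N_\p\ge t$ for all $\p\in\Supp C$, and $C$ has finite length. The sequence splits because $\depth R\ge2$.
\end{proof}

\begin{example}\label{veronese}
Let $t\ge2$, and write $k[[x_1,\dots,x_t]]=\bigoplus_{j\in\mathbb Z/t}S_j$ according to degree modulo $t$. Then $R=S_0$ is a Gorenstein normal domain with an isolated singularity, and $\Hom_R(S_1,S_j)\cong S_{j-1}$. Put $M=S_1$ and $N=\bigoplus_jS_j$. Both are maximal Cohen--Macaulay, $\Hom_R(M,N)\cong N$, and $M$ is not free.

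The modules $\Ext_R^{i}(M,N)$ with $i>0$ have finite length. If the first nonzero one had $i\le t-2$, the depth lemma would give $\depth\Hom_R(M,N)=i+1<t$. Hence $\Ext_R^{1\le i\le t-2}(M,N)=0$, and both parts of Corollary \ref{tminus} are sharp.
\end{example}

\section{What if no $\Ext$ module vanishes?}\label{none}

In Example \ref{veronese}, the module $N$ is a finite extension ring of $R$. We show that over a complete ring, every $M$ with $\Hom_R(M,N)\cong N^r$ is accounted for by such a ring. This is a local relative of Nori's theorem on finite vector bundles \cite{No}; see also \cite{BdS,BO}. We use two classical results.

\begin{itemize}
\item (Shirshov; see \cite[\S4.2]{Ro}.) Let $\Lambda$ be a finitely generated algebra over a commutative ring $A$, satisfying the standard identity of degree $2n$. If all words of length at most $2n$ in the generators are integral over $A$, then $\Lambda$ is a finite $A$-module.
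\item (Seshadri \cite{Se}; in this generality, \cite[Main Theorem and \S9]{Al}.) Let $G=\GL_r$ act on a commutative $R$-algebra $A$. Then $\Spec A\to\Spec A^G$ is surjective, and in each geometric fiber the closures of any two orbits meet.
\end{itemize}

\begin{theorem}\label{cover}
Let $R$ be complete and $\p\in\Spec R$. The following are equivalent.
\begin{enumerate}
\item $\Hom_R(M,N)\cong N^r$ for some $N$ with $\p\in\Ass N$.
\item There is a normal domain $S$, module-finite over its subring $R/\p$, such that $\Hom_R(M,S)\cong S^r$ as $S$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(2)\Rightarrow(1)$ take $N=S$. Assume (1), and let $D$ be the normalization of $R/\p$. The $D$-module $N_1=\Hom_R(D,N)$ has positive rank, and adjunction gives $\Hom_D(D\otimes_RM,N_1)\cong N_1^r$. So we may assume that $R$ is a normal domain, $\p=0$, and $N$ has rank $n>0$. Then $M$ has rank $r$. We may also assume $d=\dim R>0$.

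Let $\mathcal M$ and $\mathcal N$ be the sheaves associated to $M$ and $N$ modulo torsion. Over a discrete valuation ring, $\Hom$ commutes with killing torsion. Hence there is an open set $W\subseteq\Spec R$, containing all primes of height at most one, on which $\mathcal M$ and $\mathcal N$ are locally free and there is an isomorphism
\[
\alpha\colon\mathcal N^r\longrightarrow\mathcal Hom(\mathcal M,\mathcal N).
\]
We look for a single basis of $\mathcal M$ that is valid at every height one prime of a finite extension of $R$.

\smallskip
\emph{Step 1: an algebra of functions on bases.}
Let $P\to W$ be the bundle of bases of $\mathcal M$. We write bases as columns, so that $G=\GL_r$ acts on $P$ from the left. Composing $\alpha$ with evaluation at a basis $e$ gives an automorphism $\Phi(e)$ of $\mathcal N^r$, and $\Phi(he)=h\Phi(e)$ for $h\in G$. Thus $\Phi$ and $\Psi=\Phi^{-1}$ are $r\times r$ matrices over the ring $\Gamma(P,\mathcal End(\mathcal N))$. This ring satisfies the standard identity of degree $2n$, by the Amitsur--Levitzki theorem.

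Consider the words of length at most $2n$ in the entries of $\Phi$ and $\Psi$. The coefficients of their characteristic polynomials lie in the domain $\Gamma(P,\OO)$, on which the action of $G$ is locally finite. Choose a finitely generated $G$-stable $R$-subalgebra $A\subseteq\Gamma(P,\OO)$ containing these coefficients. Since $\Gamma(P,\OO)^G=\Gamma(W,\OO)=R$, we have $A^G=R$. Let $\Lambda$ be the $A$-algebra generated by the entries of $\Phi$ and $\Psi$. It is $G$-stable and contains $A$. By the theorems of Cayley--Hamilton and Shirshov, it is a finite $A$-module.

We shall use the following identity twice. Let $h$ be a matrix with central entries, and put $\Phi'=h\Phi$. For all $a,b$ and $m\geq1$,
\begin{equation}\label{power}
h_{ab}^{\,m}=\sum_{j_1,\dots,j_m}\Phi'_{aj_1}\cdots\Phi'_{aj_m}\,\Psi_{j_mb}\cdots\Psi_{j_1b}.
\end{equation}
Indeed, the innermost sum is the central element $h_{ab}$, and we can induct on $m$.

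\smallskip
\emph{Step 2: each geometric fiber of $X=\Spec A\to\Spec R$ is one orbit, of dimension $r^2$.}
Let $\kappa$ be an algebraically closed field and $x\in X(\kappa)$, with stabilizer $H\subseteq\GL_r(\kappa)$. The $\kappa$-algebra $\Lambda(x)=\Lambda\otimes_A\kappa$ is nonzero and finite dimensional. Each $h\in H$ induces an automorphism $h^*$ of it, with $h^*\Phi=h\Phi$ entry by entry.

Choose a linear form on $\Lambda(x)$ sending $1$ to $1$, and apply it to \eqref{power}. We find that every power of the function $h\mapsto h_{ab}$ on $H$ is a linear combination of the finitely many matrix coefficients of $h\mapsto h^*$. So this function satisfies a nonzero polynomial over $\kappa$, and takes finitely many values. Hence $H$ is finite.

All orbits thus have dimension $r^2$, so all are closed in their fibers. The assertion follows from Seshadri's theorem.

\smallskip
\emph{Step 3: the ring $S$.}
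Let $x$ be a closed point of the closed fiber of $X$. By the dimension formula, $\dim\OO_{X,x}=d+r^2$. Divide $\OO_{X,x}$ by $r^2$ elements that form a system of parameters of the fiber at $x$, and complete. The resulting ring has dimension at least $d$, and it is module-finite over the complete ring $R$. Dividing by a suitable minimal prime gives a module-finite extension domain $S_0$ of $R$, together with a point of $X(S_0)$.

The map $P\to X$ is equivariant, so by Step 2 it is surjective on geometric generic fibers. Hence our point lifts to some $e\in P(L)$, where $L$ is a finite extension of the fraction field of $S_0$. Let $S$ be the integral closure of $R$ in $L$; it is finite over $R$. Then $e$ is a basis of $M\otimes_RL$, and evaluation at $e$ maps $A$ into $S$.

\smallskip
\emph{Step 4: the basis $e$ works in codimension one.}
Let $\q$ be a height one prime of $S$. It contracts to a point of $W$, so we can choose $e'\in P(S_\q)$. Write $e'=he$ with $h\in\GL_r(L)$. Evaluation at $e$ and at $e'$ both map $A$ into $S_\q$. So the two corresponding images of $\Lambda$ span finitely generated $S_\q$-submodules of $\End_L(N\otimes_RL)$. By \eqref{power}, all powers of $h_{ab}$ lie in the product of these two submodules. Therefore $h_{ab}\in S_\q$. By symmetry $h\in\GL_r(S_\q)$.

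It follows that $\Hom_R(M,S_\q)$ is the $S_\q$-span of the basis dual to $e$. Intersecting over all $\q$ inside $\Hom_R(M,L)$ gives $\Hom_R(M,S)\cong S^r$.
\end{proof}

\section{When is one $\Ext$ module enough?}\label{one}

Let $U=\Spec R\setminus\{\m\}$. For an $R$-algebra $B$, let $U_B$ be the preimage of $U$ in $\Spec B$. To apply Theorem \ref{cover} we need an auxiliary purity statement.

\begin{prop}\label{purity}
Let $R$ be a complete local complete intersection of dimension $d\ge3$, and let $\E$ be a vector bundle of rank $r$ on $U$. Let $S$ be a finite $R$-algebra with $\Spec S\to\Spec R$ surjective. If $\E$ is trivial on $U_S$, then $\E$ is trivial.
\end{prop}

In rank one this contains Gabber's conjecture that the Picard group of $U$ is torsion-free. That conjecture was proved by Gabber in characteristic $p$, by Dao \cite{Da} for hypersurfaces, and by \v Cesnavi\v cius and Scholze \cite{CS} in general. From \cite{CS} we borrow the idea of passing to a perfectoid quotient and deforming back.

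The module $E=\Gamma(U,\E)$ is finitely generated, and it is free if and only if $\E$ is trivial. Its formation commutes with flat base change. So we may assume that $k$ is algebraically closed. Passing to normalized components, we may also assume that $S$ is a product of normal domains $S_i$ of dimension $d$.

Let $Z$ be $U_{S\otimes_RS}$ with its reduced structure. A basis $e$ of $\E$ on $U_S$ has two pullbacks $e_1,e_2$ to $Z$. Define $\theta\in\GL_r(\Gamma(Z,\OO))$ by $e_1=\theta e_2$.

\begin{lem}\label{cocycle}
The basis $e$ can be chosen so that, for each entry $y$ of $\theta-1$, all sufficiently high powers of $y$ lie in the image of $\m(S\otimes_RS)$.
\end{lem}

\begin{proof}
A geometric point of $Z$ is a pair $(\sigma,\tau)$ of $R$-algebra maps from $S$ to an algebraically closed field $\kappa$, where the kernel $\p$ of $R\to\kappa$ lies in $U$. We have the cocycle relation $\theta(\sigma,\tau)\theta(\tau,\rho)=\theta(\sigma,\rho)$.

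We first show that the entries of $\theta(\sigma,\tau)$ are integral over $R$. This holds if $(\sigma,\tau)$ lies on an irreducible component of $\Spec(S\otimes_RS)$ of dimension at least two. Indeed, a function on the punctured spectrum of such a component belongs to its normalization. It remains to treat the case $\dim R/\p=1$.

Let $O$ be the strict Henselization of $R_\p$ with respect to $\kappa$. Then $S\otimes_RO=\prod_\sigma O_\sigma$, with one local factor of positive dimension for each $\sigma\colon S\to\kappa$. The images $Y_\sigma$ of these factors in the punctured spectrum of $O$ are nonempty closed sets that cover it. That space is connected, because $\depth O=d-1\ge2$. By the cocycle relation we may therefore assume $Y_\sigma\cap Y_\tau\ne\emptyset$. Then the local ring $O_\sigma\otimes_OO_\tau$ has a prime lying over a prime strictly contained in $\p$. So $(\sigma,\tau)$ lies on a component of dimension at least two, and integrality follows.

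Let $T_0$ be the image of $S\otimes_RS$ in $\Gamma(Z,\OO)$. Let $T$ be generated over $T_0$ by the entries of $\theta^{\pm1}$. Since $Z$ is reduced, the above shows that $T$ is finite over $R$. Moreover $T/T_0$ has finite length, and $Z=U_T$. Each point of $Z$ specializes to a unique closed point of $\Spec T$, and every closed point arises in this way. Reducing $\theta$ at that closed point defines a locally constant function $\bar\theta\colon Z\to\GL_r(k)$. The integral closure of $R$ in $\kappa$ is local with residue field $k$, and $\bar\theta(\sigma,\tau)$ is the reduction of $\theta(\sigma,\tau)$. So $\bar\theta$ is again a cocycle.

Let $\Pi\subseteq\GL_r(k)$ be generated by the finitely many values of $\bar\theta$, and let $\Delta$ be a finite quotient of $\Pi$. Then $\bar\theta$ gives a descent datum on the trivial $\Delta$-torsor over $U_S$. Finite \'etale covers descend along finite surjections \cite[IX, 4.7]{SGA1}. Also $U$ is simply connected, by Grothendieck's purity theorem for complete intersections of dimension at least three \cite[X, 3.4]{SGA2}. Thus there are $c_i\in\Delta$ such that the image of $\bar\theta$ equals $c_ic_j^{-1}$ over $S_i\otimes_RS_j$.

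Form a graph with a vertex for each $S_i$ and an edge for each connected component of $Z$. We have shown that the product of the values of $\bar\theta$ along a closed path is trivial in every finite quotient of $\Pi$. By Malcev's theorem, finitely generated linear groups are residually finite, so this product is trivial. Hence $\bar\theta=c_ic_j^{-1}$ for suitable $c_i\in\Pi$.

On $U_{S_i}$, multiply $e$ by a lift of $c_i^{-1}$ to $\GL_r(R)$. This leaves $T$ unchanged and makes $\bar\theta=1$. Each entry $y$ of $\theta-1$ now lies in the Jacobson radical of $T$. Choose $a$ with $\m^aT\subseteq T_0$. Then high powers of $y$ lie in $\m^{a+1}T\subseteq\m T_0$.
\end{proof}

Write $R=Q/(f_1,\dots,f_c)$, where $Q$ is complete regular and $\underline f$ is a regular sequence. When $k$ has characteristic $p>0$, we use the following facts about $p$-adically complete perfectoid rings. If $p=0$ in $Q$, these are simply perfect rings.

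\begin{enumerate}
\item[(P1)] Perfectoid rings are reduced, and are closed under $p$-completed tensor products. If the $f_i$ have compatible $p$-power roots in a perfectoid ring $A$, then the $p$-adic completion of $A/(\underline f^{1/p^\infty})$ is perfectoid \cite[\S2.1]{CS}.
\item[(P2)] There is a faithfully flat perfectoid $Q$-algebra $A$ in which the $f_i$ have compatible $p$-power roots. This follows from \cite[Theorem 4.7]{BIM} and Andr\'e's lemma \cite[Theorem 7.14]{BS}. Flatness modulo all powers of $p$ is enough here, as $Q$ is Noetherian and $A$ is $p$-adically complete.
\item[(P3)] Every perfectoid ring $B$ has a $p$-complete arc cover $B\to B'$, where $B'$ is a perfectoid product of valuation rings with algebraically closed fraction fields \cite[\S2.2]{CS}. Functions \cite[Proposition 8.10]{BS} and finite projective modules \cite[Corollary 4.2]{It} satisfy descent along $B\to B'$, with respect to $p$-completed tensor products.
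\end{enumerate}

\begin{lem}\label{seminormal}
Let $B$ be a perfectoid $R$-algebra and $\n_B=\sqrt{\m B}$. The map $\n_B\to\Gamma(U_B,\OO)$ is injective. If all sufficiently high powers of $y\in\Gamma(U_B,\OO)$ lie in its image, then so does $y$.
\end{lem}

\begin{proof}
An element of the kernel lies in every prime of the reduced ring $B$, so it is zero. For the second claim, descending induction reduces us to the case where $y^2$ and $y^3$ are the images of $a,b\in\n_B$. Then $a^3=b^2$. The equations $z^2=a$, $z^3=b$ have a solution in every valuation ring over $B$, and at most one solution in any reduced ring over $B$. By (P1) and (P3) they have a solution $z\in B$. It lies in $\n_B$, and it maps to $y$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{purity}]
Suppose first that $k$ has characteristic $p>0$. Take $A$ as in (P2), and put
\[
A_n=A/(f_1^{1/p^n},\dots,f_c^{1/p^n}),\qquad A_\infty=\varinjlim A_n .
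\]
Let $B$ be the $p$-adic completion of $A_\infty$. It is a perfectoid $R$-algebra.

\smallskip
\emph{Step 1: on $U_B$, the bundle $\E$ comes from a finite projective $B$-module.}
Take $B\to B'$ as in (P3), and let $p_1,p_2\colon B'\to B''=B'\widehat\otimes_BB'$ be the two maps. By lying over, the map from $R$ to each valuation ring factor of $B'$ extends to $S$. So we get a map $S\to B'$, and then a map $U_{B''}\to Z$.

Choose $e$ as in Lemma \ref{cocycle}. By Lemma \ref{seminormal}, the pullback of $\theta$ extends uniquely to a matrix $\Theta$ over $B''$ with $\Theta\equiv1\bmod\n_{B''}$. The injectivity in that lemma shows that $\Theta$ is invertible and satisfies the cocycle condition. By (P3), the module of row vectors
\[
F=\{v\in B'^{\,r}\mid p_1(v)\Theta=p_2(v)\}
\]
is finite projective over $B$. For $x\in\m$, tensor the exact sequence $0\to B\to B'\rightrightarrows B''$ with the flat $R$-module $E_x$. This identifies $E_x\otimes_RB$ with $F_x$, by $v\mapsto ve$. These identifications glue over $U_B$.

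\smallskip
\emph{Step 2: the rings $A_n$.}
The ring $A_0$ is faithfully flat over $R$. If $\underline x$ lifts a system of parameters of $R$ to $Q$, then $\underline f,\underline x$ is regular on $A$. Hence so is $\underline f^{1/p^n},\underline x$. It follows that $H^i_\m(A_n)=0$ for $i\le2$. It also follows that $A_0$ has a finite filtration with all quotients isomorphic to $A_n$, the top one being $A_0\to A_n$. The filtration is by monomial ideals in the $f_i^{1/p^n}$.

In particular every $A_n$ embeds in $A_0$ as a module. So one power of $p$ kills the $p$-power torsion of all the $A_n$, and hence that of $A_\infty$. Therefore $p$ acts bijectively on $\mathfrak z=\bigcap_jp^jA_\infty$. Since $A$ is $p$-adically complete, $B=A_\infty/\mathfrak z$. As $\mathfrak z$ is an $R[1/p]$-module, its local cohomology vanishes, and so do $H^1(U,\E\otimes\mathfrak z)$ and $H^1(U,\E^*\otimes\mathfrak z)$.

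We conclude that $\Gamma(U_B,\OO)=B$, so $F$ has constant rank $r$. We conclude also that sections of $\E$ and $\E^*$ on $U_B$ lift to $U_{A_\infty}$, and hence to some $U_{A_n}$.

\smallskip
\emph{Step 3: lifting a basis to $A_0$.}
Let $\mathfrak M$ be a prime of $A$ over the maximal ideal of $Q$. It induces primes of $A_n$ and of $B$. Choose $s_1,\dots,s_r\in F$ and $s'_1,\dots,s'_r\in\Hom_B(F,B)$ with $\det(s'_i(s_j))\notin\mathfrak MB$. Lift them to sections of $\E$ and $\E^*$ on some $U_{A_n}$. Now localize $A_0$ and $A_n$ at $\mathfrak M$. The determinant becomes a unit of $\Gamma(U_{A_n},\OO)=A_n$, so $\E$ is trivial on $U_{A_n}$.

Hence $H^1(U,\E\otimes A_n)\cong H^2_\m(A_n)^r=0$, and likewise for $\E^*$. Using the filtration of Step 2, we can lift our sections to $U_{A_0}$. Their determinant is still a unit. Thus $E\otimes_RA_0=\Gamma(U_{A_0},\E)\cong A_0^r$, and $E$ is free by faithful flatness.

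\smallskip
\emph{Step 4: residue characteristic zero.}
Here $Q=k[[\underline z]]$. By Aschenbrenner and Schoutens \cite{AS}, there is a faithfully flat map, fixing $\underline z$, from $Q$ to an ultraproduct of rings $Q_w=k_w[[\underline z]]$. The fields $k_w$ are algebraically closed of positive characteristic.

Since $\depth_RS\ge2$, the trivialization of $\E$ comes from a map $E\otimes_RS\to S^r$ with cokernel of finite length. Describe $E$, $S$ and this map by matrices and structure constants over $Q$. Each of the following conditions is witnessed by finitely many polynomial identities, with integer coefficients, among $\underline z$ and other elements of $Q$:
\begin{itemize}
\item $\underline f$ is part of a system of parameters;
\item $E$ is locally free of rank $r$ on $U$ (use Fitting ideals);
\item $S$ is an $R$-algebra whose zeroth Fitting ideal over $R$ is nilpotent;
\item the map is well defined, and a power of $(\underline z)$ kills its cokernel.
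\end{itemize}
By \L o\'s's theorem, for almost all $w$ we obtain data $R_w,E_w,S_w$ satisfying the hypotheses of the proposition. The case already proved gives $E_w^*\cong R_w^r$.

Choose an exact sequence $R^{b_3}\to R^{b_2}\to R^{b_1}\to R^{b_0}$ whose last map is the dual of the presentation of $E$, and whose first map has entries in $\m$. Then $b_2=\mu(E^*)$. By flatness and \L o\'s's theorem, the corresponding sequence over $R_w$ has the same properties for almost all $w$. So $\mu(E^*)=\mu(E_w^*)=r$. A surjection $R^r\to E^*$ is bijective on $U$, and hence bijective. Therefore $\E$ is trivial.
\end{proof}

\begin{theorem}\label{ci}
Let $R$ be a local complete intersection. Suppose that $\Supp N=\Spec R$ and $\Hom_R(M,N)\cong N^r$. If $\Ext^1_R(M,N)=0$, or if $R$ is regular in codimension two, then $M^*\cong R^r$. In particular $M$ is free if it is reflexive.
\end{theorem}

\begin{proof}
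We first check two conditions:
\begin{enumerate}
\item[(a)] if $\hit\p\le2$, then $M_\p^*\cong R_\p^r$;
\item[(b)] if $\hit\p\le1$, then $M_\p$ is the direct sum of $R_\p^r$ and a module killed by a nonzerodivisor.
\end{enumerate}
They are clear if $R$ is regular in codimension two, since $M$ then has rank $r$. Suppose $\Ext^1_R(M,N)=0$, and let $\hit\p\le2$. We have $\Ass R_\p=\Min R_\p\subseteq\Ass N_\p$, so $g(N_\p)\le0$. If $\depth N_\p\le1$, then $M_\p\cong R_\p^r$ by Theorem \ref{threshold}. Otherwise $\depth N_\p=\hit\p=2$, and Corollary \ref{tminus}(2) gives $M_\p^*\cong R_\p^r$.

From now on we use only (a), (b) and the conditions $\Supp N=\Spec R$ and $\Hom_R(M,N)\cong N^r$. All of these pass to completions and localizations. We induct on $d=\dim R$, the case $d\le2$ being (a). Let $d\ge3$. We may assume that $R$ is complete. By induction $M^*$ defines a vector bundle $\E$ of rank $r$ on $U$.

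Let $\p$ be a minimal prime of $R$, and take $S\supseteq R/\p$ as in Theorem \ref{cover}. Primes of $S$ of height at most one contract to primes of $R$ of height at most one. By (b), the map of reflexive $S$-modules
\[
\Hom_R(M^{**},S)\longrightarrow\Hom_R(M,S)\cong S^r
\]
is bijective at these primes. So it is bijective, and $\E$ is trivial on $U_S$. Apply Proposition \ref{purity} to the product of these rings $S$ over all minimal primes. It shows that $\E$ is trivial. Since $\depth M^*\ge2$, we get $M^*=\Gamma(U,\E)\cong R^r$.
\end{proof}

\begin{remark}
Example \ref{veronese} with $t=2$ is a hypersurface, so the vanishing of $\Ext^1$ cannot simply be omitted. With $t\ge3$ it shows that the theorem fails for Gorenstein rings. Example \ref{cross} shows that without the condition on $\Supp N$ there is no bound independent of the depth. Finally, $M$ itself need not be free if it is not reflexive: take $M=\m$ and $N=R$, with $\dim R\ge3$.
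\end{remark}

Taking $N=M$ in Theorems \ref{addN} and \ref{ci} gives two cases of the Auslander--Reiten conjecture that need no vanishing of $\Ext_R^i(M,R)$. Compare \cite[Corollary 4.10]{DEL}, which treats cyclic modules.

\begin{cor}
A nonzero module $M$ is free in each of the following cases.
\begin{enumerate}
\item $\End_R(M)\in\add M$ and $\Ext_R^{1\le i\le\depth M+1}(M,M)=0$.
\item $R$ is a complete intersection, $M$ is reflexive with full support, $\End_R(M)\cong M^r$ and $\Ext^1_R(M,M)=0$.
\end{enumerate}
\end{cor}

\end{document}
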